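# Scattered algebraic lattices and the Chakir–Pouzet finite basis conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the algebraic lattices containing no copy of the rationals by four forbidden semilattices of compact elements. The three previously proposed obstructions do not suffice. We also disprove the conjecture of Chakir and Pouzet that every countable order type has a finite list of obstructions. The least ordinal for which it fails is exactly $\omega^{\omega\cdot2}$. For $\omega^{\omega\cdot2+1}$, continuum many obstructions are needed.

## 1. Introduction

A *semilattice* is a join-semilattice with a least element $0$. An *embedding* is an injective join-preserving map. Algebraic lattices are, up to isomorphism, the ideal lattices $J(P)$ of semilattices, and $P$ is recovered as the semilattice of compact elements.

For an order type $\alpha$, let $I(\alpha)$ be its chain of initial segments. Let $\mathbb J_\alpha$ be the class of semilattices $P$ such that $J(P)$ contains a chain of type $I(\alpha)$. For an ordinal, $I(\alpha)=\alpha+1$. For the type $\eta$ of the rationals, $P\in\mathbb J_\eta$ exactly when $J(P)$ contains a copy of $\eta$, that is, when $J(P)$ is not *scattered*. A *basis* of $\mathbb J_\alpha$ is a set $\mathbb B\subseteq\mathbb J_\alpha$ such that every member of $\mathbb J_\alpha$ embeds a member of $\mathbb B$.

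### Previous results

Pouzet and Zaguia [PZ] proved a finite basis theorem for the analogous classes of posets, for every countable indecomposable $\alpha$. For semilattices, Chakir and Pouzet proved that $\mathbb J_\alpha$ has a basis of size at most $2^{|\alpha|}$. They conjectured that **it has a finite basis whenever $\alpha$ is countable** [C, CP2]. They verified this for ordinals $\alpha\le\omega\cdot2$ [C, Chapter 2] and for $\omega^*$ [CP3].

For $\eta$ they asked whether the following three semilattices form a basis [CP2, Question 2]: the chain $1+\eta$, the semilattice $[\omega]^{<\omega}$ of finite sets, and
$$\Omega(\eta)=\{(n,i/2^n):n<\omega,\ 0\le i<2^n\}$$
with the product order. The answer is positive when $J(P)$ is modular [CP1]. Adaricheva and Pouzet proved that it is positive when $P$ has finite join-dimension, and restated the general problem [AP, Section 9].

### New results

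For finite binary words, write $u\sqsubseteq s$ if $u$ is a prefix of $s$. Write $u\lhd s$ ("$u$ is left of $s$") if $w0\sqsubseteq u$ and $w1\sqsubseteq s$ for some $w$. Define $e_s:2^{<\omega}\to\omega\cup\{\infty\}$ by
$$
e_s(u)=\begin{cases}\infty&\text{if }u\lhd s,\\ |s|&\text{if }u\sqsubseteq s,\\ 0&\text{otherwise.}\end{cases}
$$
Let $\Theta$ be the semilattice generated by the $e_s$ under pointwise maximum.

**Theorem A.** *An algebraic lattice is scattered if and only if its semilattice of compact elements embeds none of*
$$1+\eta,\qquad[\omega]^{<\omega},\qquad\Omega(\eta),\qquad\Theta.$$
*None of these four embeds in another.*

**Theorem B.** *Let $\alpha=\omega^{\delta+\varepsilon}$, where $\omega\le\varepsilon\le\delta<\omega_1$. Then $\mathbb J_\alpha$ has no finite basis, and every basis of $\mathbb J_{\alpha\cdot\omega}$ has at least $2^{\aleph_0}$ members.*

Thus the conjecture is false, and the bound $2^{|\alpha|}$ is attained at a countable ordinal.

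**Theorem C.** *For every ordinal $\alpha<\omega^{\omega\cdot2}$, the class $\mathbb J_\alpha$ has a finite basis.*

Together, Theorems B and C identify $\omega^{\omega\cdot2}$ as the least ordinal counterexample. We do not classify all countable order types that have a finite basis.

## 2. Preliminaries

We identify elements with principal ideals. Embeddings may be assumed to preserve $0$, by redefining them at $0$. If $Q$ is a subsemilattice of $P$, then $A\mapsto{\downarrow}A$ is a join-preserving embedding of $J(Q)$ in $J(P)$. A set is *independent* if none of its members lies below a finite join of the others.

The following lemma is in the spirit of Gaskill's transferability arguments [G].

**Lemma 2.1.** *Let $\mathcal F$ be a finite chain in $J(P)$, let $Y\subseteq P$ be finite, and let $w_A\in A$ for $A\in\mathcal F$. There are elements $x_A\in A$ with $x_A\ge w_A$, increasing with $A$, such that for all $A,B\in\mathcal F$ and $y\in Y$,*
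$$B\le A\vee y\iff x_B\le x_A\vee y\iff x_B\le A\vee y.$$

*Proof.* Enlarge the $w_B$ so that $w_B\not\le A\vee y$ whenever $B\not\le A\vee y$. Working down the chain, choose $z_A\in A$ above $w_A$ so that $z_B\le z_A\vee y$ whenever $A<B\le A\vee y$. Put $x_B=\bigvee_{C\le B}z_C$.

If $B\le A\vee y$, each $C\le B$ in $\mathcal F$ satisfies $C\le A$ or $A<C\le A\vee y$. In either case $z_C\le x_A\vee y$. So the first condition implies the second, which clearly implies the third. The third implies the first by the choice of $w_B$. ∎

## 3. Scattered algebraic lattices

### 3.1. The semilattice $\Theta$

Order words linearly by setting $u\preceq s$ if $u\sqsubseteq s$ or $u\lhd s$. For a nonzero $f=\bigvee_{s\in S}e_s$, let $t(f)$ be the $\preceq$-largest word in $S$. Then

- $f(u)=\infty$ for $u\lhd t(f)$;
- $|t(f)|\le f(u)<\infty$ for $u\sqsubseteq t(f)$;
- $f(u)=0$ for $u\succ t(f)$.

In particular $t(f)$ depends only on $f$. If $g\in\Theta$ is positive at $t(f)$, it is infinite to the left of $t(f)$. Hence
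$$f\le g\iff f(u)\le g(u)\text{ for all }u\sqsubseteq t(f).\tag{3.1}$$
For a nonempty word $t$, it follows that $e_t\le\bigvee_{s\in S}e_s$ if and only if

> $(*)$ for every $u\sqsubseteq t$, some $s\in S$ satisfies either $u\lhd s$, or both $u\sqsubseteq s$ and $|s|\ge|t|$.

**Lemma 3.1.**

1. *$\Theta\in\mathbb J_\eta$. Its principal ideals are finite, and it has independent sets of every finite size.*
2. *$\Theta$ has no infinite independent set.*
3. *For every ideal $A$ of $\Theta$, the poset $\{A\vee f:f\in\Theta\}$ is scattered.*

*Proof.* (1) For $p\in2^\omega$, consider the ideal generated by the $e_s$ with $s\sqsubset p$. These ideals increase lexicographically with $p$. They increase strictly, as the coordinate $w1$ distinguishes two branches splitting at $w$. Principal ideals are finite because $e_s(\varnothing)=|s|$. For $n\ge1$, the generators indexed by $1^i0^{2(n-i)}$, $0\le i\le n$, are independent: the $i$-th exceeds all the others at the coordinate $1^i$.

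(2) Suppose $(f_n)$ is independent, and put $t_n=t(f_n)$. By (3.1) and Dickson's lemma, no word occurs infinitely often among the $t_n$. Passing to a subsequence, assume that $t_n$ converges to some $p\in2^\omega$. Then $f_n(u)\to\infty$ whenever $u$ is a prefix of $p$ or is left of $p$.

If some $t_m$ is such a word, (3.1) gives $f_m\le f_n$ for large $n$. Otherwise, choose $w$ with $w0\sqsubset p$ and $w1\sqsubseteq t_0$, and choose $m$ with $w0\sqsubseteq t_m$. Every prefix of $t_m$ is a prefix of $p$ or is left of $t_0$. Thus $f_m\le f_0\vee f_n$ for large $n$. Both cases contradict independence.

(3) Suppose $A\vee f_q$ increases strictly with $q\in\mathbb Q$. Let $a$ be the pointwise supremum of $A$. By (3.1), the functions $a\vee f_q$ increase strictly. A monotone map from $\mathbb Q$ to a well-order is constant on some open interval. So we can make any finitely many coordinates of $a\vee f_q$ constant by shrinking the interval of indices.

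Only finitely many $u$ satisfy $0<a(u)<\infty$. Indeed, any two such words $u,u'$ are prefixes of $t(f)$ for all sufficiently large $f\in A$, so $|u'|\le|t(f)|\le a(u)$. We may therefore assume that the restrictions of the $f_q$ to the $\preceq$-final segment $U=\{u:a(u)=0\}$ increase strictly. The words $t_q=t(f_q)$ then lie in $U$ and increase weakly.

Fix $q_0$. For $q>q_0$, the truncation of $t_q$ to length at most $|t_{q_0}|$ lies in $U$. Two indices $q_1<q_2$ have the same truncation $u$. For $q_1<q<q_2$ we get $0<f_q(u)\le f_{q_2}(u)<\infty$, and hence $|t_q|\le f_{q_2}(u)$. Shrink the interval so that $t_q$ is constant. Shrink it again so that $f_q$ is constant at the prefixes of $t_q$ lying in $U$. Now the restriction of $f_q$ to $U$ is constant, a contradiction. ∎

### 3.2. Finding an obstruction

Call an interval of $J(P)$ *large* if it is not scattered. Every large interval $[A,B]$ splits into large intervals $[A,C]$ and $[C,B]$. Call a large interval $[A,B]$ *thin* if $[A,A\vee x]$ is scattered for every $x\in B$.

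The next lemma uses the separating-chain argument of [CP3].

**Lemma 3.2.** *Suppose $P$ has no infinite independent set and $[A,B]$ is large. There are $C\in[A,B]$ and $z\in B$ such that $[C,C\vee z]$ and $[C\vee z,B]$ are large.*

*Proof.* Choose $C_0>C_1>\cdots$ in $[A,B]$ so that $[C_0,B]$ and all $[C_{n+1},C_n]$ are large. If $C_n\le C_{n+1}\vee z$ for some $n$ and some $z\in C_0$, take $C=C_{n+1}$. Otherwise we can recursively choose $x_n\in C_n$ with
$$x_n\not\le C_{n+1}\vee x_0\vee\dots\vee x_{n-1}.$$
These elements are independent, a contradiction. ∎

**Lemma 3.3.** *If some large interval $[A,B]$ has no thin subinterval, then $P$ embeds $1+\eta$ or $\Omega(\eta)$.*

*Proof.* Consider a large subinterval of the form $[A\vee x,B']$, and split it into two large intervals. The lower one is not thin. So there is $x'\ge x$ in $B'$ such that $[A\vee x,A\vee x']$ and $[A\vee x',B']$ are both large. Iterating from $x_0=0$, we obtain elements $x_q$, indexed by the dyadic rationals of $[0,1)$, with $A\vee x_q$ strictly increasing.

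If some $A\vee x_q$ is principal, so are all later ones, and $P$ embeds $1+\eta$. Otherwise put $D_n=\{i/2^n:0\le i<2^n\}$, and choose $a_0\le a_1\le\cdots$ in $A$ such that
$$x_q\le a_n\vee x_r\quad(q<r\text{ in }D_n),\qquad a_{n+1}\not\le a_n\vee x_q\quad(q\in D_n).$$
The second requirement can be met because $A\vee x_q$ is not principal.

By the first requirement, $(n,q)\mapsto a_n\vee x_q$ preserves joins on $\Omega(\eta)$. It is injective: joining with $A$ determines $q$, and the second requirement then determines $n$. ∎

**Lemma 3.4.** *Suppose $P\in\mathbb J_\eta$ has no infinite independent set and every large interval has a thin subinterval. Then $P$ embeds $\Theta$.*

*Proof.* We construct thin intervals $[A_s,B_s]$ for $s\in2^{<\omega}$, starting with any thin interval. Split $[A_s,B_s]$ into two large intervals and apply Lemma 3.2 to the upper one, obtaining $C$ and $z_s$. Choose thin intervals
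$$[A_{s0},B_{s0}]\subseteq[C,C\vee z_s],\qquad[A_{s1},B_{s1}]\subseteq[C\vee z_s,B_s].$$
Then $z_s\in A_{s1}$ and $B_{s0}\le A_{s0}\vee z_s$. Thinness gives
$$z_s\notin B_{s0},\qquad A_{s0}\not\le A_s\vee x\ \text{ for all }x\in B_s.\tag{3.2}$$

Put $y_\varnothing=0$. Choose $y_s\in A_s$ one level at a time so that, for words $s,t$ of length $n\ge1$:

- **(a)** $y_s\ge y_u$ for $u\sqsubset s$, and $y_s\ge z_w$ if $s=w1$;
- **(b)** $y_s\not\le A_u\vee\bigvee\{y_v:u\sqsubseteq v,\ |v|<n\}$ for every proper prefix $u$ of $s$;
- **(c)** $t\preceq s$ implies $y_t\le y_s$, and $A_t\le A_s\vee z_w$ implies $y_t\le y_s\vee z_w$ when $|w|<n$.

By (3.2), conditions (a) and (b) hold for all sufficiently large $y_s\in A_s$. Lemma 2.1 then provides (c).

It suffices to prove, for nonempty $t$ and finite $S$, that $y_t\le\bigvee_{s\in S}y_s$ if and only if $(*)$ holds.

*Suppose $(*)$ holds.* Let $u$ be the longest prefix of $t$ extended by some $s\in S$ with $|s|\ge|t|$. It exists by $(*)$ applied to the empty prefix. Let $s'$ be the prefix of $s$ of length $|t|$. If $t\preceq s'$, then $y_t\le y_s$.

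Otherwise $u0\sqsubseteq s'$ and $u1\sqsubseteq t$. By $(*)$ and the maximality of $u$, some $r\in S$ satisfies $u1\lhd r$. So $w0\sqsubseteq u$ and $w1\sqsubseteq r$ for some $w$. Now $A_t\le B_{w0}\le A_{s'}\vee z_w$, and therefore
$$y_t\le y_{s'}\vee z_w\le y_s\vee y_r.$$

*Suppose $(*)$ fails at $u$.* Every $s\in S$ then either satisfies $s\prec u$, so that $y_s\in A_u$, or extends $u$ and has length less than $|t|$. If $u\ne t$, condition (b) gives $y_t\not\le\bigvee_{s\in S}y_s$. If $u=t=w0$, then $(*)$ also fails at $w$, and the same argument applies. If $u=t=w1$, all $y_s$ with $s\in S$ lie in $B_{w0}$, whereas $y_t\ge z_w$ does not. ∎

**Proof of Theorem A.** All four semilattices belong to $\mathbb J_\eta$. For $\Theta$ this is Lemma 3.1. In $\Omega(\eta)$, if $A=\{(n,0):n<\omega\}$, the ideals $A\vee x$ form a dense chain. The other two cases are clear. Conversely, an infinite independent set generates a copy of $[\omega]^{<\omega}$, so Lemmas 3.3 and 3.4 show that the four form a basis.

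It remains to exclude embeddings between them.

- Only $1+\eta$ is a chain, and the other three have finite principal ideals.
- $\Omega(\eta)$ has no independent triple, so it embeds neither $\Theta$ nor $[\omega]^{<\omega}$.
- $\Theta$ embeds neither $[\omega]^{<\omega}$ nor $\Omega(\eta)$, by Lemma 3.1(2) and (3).
- For a subsemilattice of $[\omega]^{<\omega}$, every interval $[C,C\vee z]$ is finite. By Lemma 3.2, neither $\Omega(\eta)$ nor $\Theta$ is such a subsemilattice. ∎

In particular, if the independent subsets of $P$ have bounded finite size, only $1+\eta$ and $\Omega(\eta)$ need be forbidden. This contains the finite-dimensional theorem of [AP].

## 4. Failure of the finite basis conjecture

### 4.1. An invariant

For ideals $A\le B$, say that an element $y$ *spans* $(A,B)$ if $B\le A\vee x\vee y$ for some $x\in B$. Consider the following property of a semilattice.

> $(H_r)$ Whenever a finite join $y_1\vee\dots\vee y_m$ spans a pair of ideals, the join of at most $r$ of the $y_i$ already spans it.

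Spanning is unchanged when ideals of a subsemilattice are replaced by their downward closures. Hence $(H_r)$ passes to subsemilattices.

Fix $\alpha$ as in Theorem B. For each $r\ge1$ we construct $P_r\in\mathbb J_\alpha$ satisfying $(H_r)$, such that every subsemilattice of $P_r$ belonging to $\mathbb J_\alpha$ fails $(H_{r-1})$.

### 4.2. The construction

Put $\beta=\omega^\delta$ and $\gamma=\omega^\varepsilon$. Then $\alpha=\beta\gamma$, $\gamma<\alpha$ and $\omega\alpha=\alpha$. Let $\Lambda=\{\beta\xi:\xi<\gamma\}$, a closed subset of $\alpha$. Its complement is partitioned into the *blocks*
$$\Delta_\lambda=(\lambda,\lambda+\beta),\qquad\lambda\in\Lambda.$$
Fix a cofinal subset of $\Lambda$ of type $\omega$, and let $\lambda^*$ be its least member strictly above $\lambda$.

Fix an injection $\tau:\alpha\to\{1,2,\dots\}$. For $b<\alpha$, define $g_b:\alpha\to\omega$ by $g_b(a)=\tau(b)$ if $a\le b$, and $g_b(a)=0$ otherwise. Let $S$ consist of the finite pointwise joins of the $g_b$, including $0$. Its members are nonincreasing functions. This is a form of the sierpinskisation semilattice of [CP2], and $P_r$ will be a quotient of it.

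For $f\in S$, let $G_f$ be the directed graph on $\Lambda$ in which
$$\mu\to\nu\iff\nu<\mu\ \text{ and }\ \tau(\nu)\le f(\mu).$$
Note that $G_{f\vee g}=G_f\cup G_g$. Say that $f$ *erases* $\Delta_\lambda$ if $G_f$ has a path from $\lambda^*$ to $\lambda$ with at most $r$ edges. Erasure is monotone in $f$ and depends only on the restriction of $f$ to $\Lambda$.

Identify $f$ and $g$ if they agree on $\Lambda$ and on every block they do not erase. This is a join-congruence. Let $P_r$ be the quotient. Its order is
$$[f]\le[g]\iff f\le g\text{ outside the blocks erased by }g.\tag{4.1}$$
We use representatives and classes interchangeably. Values on $\Lambda$, and hence the graphs $G_f$, depend only on the class.

A join of functions $g_b$ with $b<c$ vanishes on $[c,\alpha)$, so it cannot erase a block containing $c$. By (4.1) it does not dominate $g_c$ in $P_r$. The ideals generated by $\{g_b:b<c\}$, for $c\le\alpha$, are therefore distinct. Thus $P_r\in\mathbb J_\alpha$.

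An ideal $A$ of $P_r$ is determined by $\operatorname{supp}A=\{b:g_b\in A\}$. Let $p(A)\le\alpha$ be the least ordinal $c$ for which $\operatorname{supp}A\cap[c,\alpha)$ is finite. Since $\tau$ is injective,
$$\{f(a):[f]\in A\}\text{ is unbounded}\iff a<p(A).\tag{4.2}$$
Consequently $\operatorname{supp}A$ is the union of $[0,p(A))$ and a finite set.

The map $p$ is monotone. In a chain of ideals, each fibre of $p$ has type at most $\omega$, and the fibre over $\alpha$ has at most one member. Since $\omega\alpha=\alpha$, we obtain:

> **(4.3)** Every chain in $J(P_r)$ is well-ordered, of type at most $\alpha+1$. On a chain of type $\alpha+1$, the values of $p$ below $\alpha$ form a set of type $\alpha$.

**Lemma 4.1.** *Let $A\le B$ be ideals of $P_r$. If $p(A)=p(B)$, then $0$ spans $(A,B)$. If $p(A)<p(B)$, then $y$ spans $(A,B)$ if and only if $[p(A),p(B))$ lies in a single block and $x\vee y$ erases that block for some $x\in B$. Consequently $P_r$ satisfies $(H_r)$.*

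*Proof.* If $p(A)=p(B)$, the supports differ by a finite set, which proves the first assertion. Assume $p(A)<p(B)$.

Suppose $B\le A\vee x\vee y$ with $x\in B$. By (4.2), the functions $f\vee x\vee y$, for $f\in A$, have a common bound $K$ on $[p(A),\alpha)$. Given $c\in[p(A),p(B))$, choose $b\ge c$ in $\operatorname{supp}B$ with $\tau(b)>K$. For some $f\in A$ we have $[g_b]\le[f\vee x\vee y]$. By (4.1), $c$ lies in a block erased by $(f\vee x)\vee y$, where $f\vee x\in B$. In particular $[p(A),p(B))$ misses $\Lambda$, so it lies in one block.

Conversely, suppose $x\vee y$ erases $\Delta_\lambda\supseteq[p(A),p(B))$. Enlarge $x$ within $B$ to dominate the finitely many $g_b\in B$ with $b\ge p(B)$. For $b\in[p(A),p(B))$, use (4.2) to choose $f\in A$ with $f(\lambda)\ge\tau(b)$. Then $g_b\le f$ outside $\Delta_\lambda$, so $[g_b]\le[f\vee x\vee y]$. Thus $y$ spans $(A,B)$.

Finally, an erasing path has at most $r$ edges, each belonging to $G_x$ or to some $G_{y_i}$. This gives $(H_r)$. ∎

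**Lemma 4.2.** *Every subsemilattice $Q$ of $P_r$ belonging to $\mathbb J_\alpha$ fails $(H_{r-1})$.*

*Proof.* By (4.3), there are a set $E\subseteq\alpha$ of type $\alpha$ and an increasing chain $(A_c)_{c\in E}$ in $J(P_r)$ such that $p(A_c)=c$ and each $A_c$ is generated by $A_c\cap Q$.

Let $D$ be the set of $\lambda\in\Lambda$ such that $\Delta_\lambda$ contains at least two points of $E$. The points of $E$ outside these blocks form a set of type at most $2\cdot\gamma=\gamma<\alpha$. A power of $\omega$ is not the union of two sets of smaller type. Hence $\beta\cdot\operatorname{otp}(D)\ge\alpha$, and $D$ has type $\gamma\ge\omega^\omega$.

Put $m=r+1$ and $N=rm$. The map $\lambda\mapsto\lambda^*$ divides $D$ into an $\omega$-sum. So for some $\mu$, the set $D^0=\{\lambda\in D:\lambda^*=\mu\}$ has type at least $\omega^N$. Let $D^{j+1}$ be the set of limit points of $D^j$. Choose $\nu_0\in D^N$, noting that $\nu_0\le\mu$. Put $\sigma_0=0$, and choose $c_{-1}\in E$ above $\mu$.

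We construct $\nu_0>\nu_1>\dots>\nu_N$. Write $\mu_0=\mu$ and $\mu_i=\nu_{im}$ for $1\le i\le r$. At step $k=0,\dots,N-1$, do the following.

1. Choose $\nu_{k+1}\in D^{N-k-1}\cap(\sigma_k,\nu_k)$, and then $c_k\in E\cap(\nu_{k+1}+\beta,\nu_k)$. The latter is possible because $\nu_k$ is a limit point of $D$.
2. If $k+1=(i+1)m$, choose $y_i\in Q\cap A_{c_{im-1}}$ with $y_i(\mu_i)\ge\tau(\mu_{i+1})$. This is possible by (4.2), since $\mu_i<c_{im-1}$.
3. Choose an integer $K_k$ bounding the values at $\nu_k$ of all members of $A_{c_k}$ and of all $y_i$ chosen so far. Again use (4.2).
4. Choose $\sigma_{k+1}\in[\sigma_k,\nu_{k+1})$ so that $\tau>K_k$ on $(\sigma_{k+1},\nu_{k+1})$.

Put $\lambda=\nu_N\in D^0$. By construction,
$$\tau>K_k\ \text{ on }[\lambda,\nu_{k+1})\qquad(0\le k<N).\tag{4.4}$$
Take $a<b$ in $E\cap\Delta_\lambda$. The path $\mu_0\to\dots\to\mu_r$ shows that $y_0\vee\dots\vee y_{r-1}$ erases $\Delta_\lambda$. By Lemma 4.1 it spans $(A_a,A_b)$.

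Now omit one element $y_i$, and let $f=x\vee\bigvee_{j\ne i}y_j$ with $x\in A_b$ arbitrary. Fix $k$ with $im\le k<(i+1)m$. The $y_j$ with $j<i$ were chosen before step $k$. The $y_j$ with $j>i$ belong to $A_{c_k}$, as does $x$. Therefore $f(\nu_k)\le K_k$.

On any path from $\mu$ to $\lambda$ in $G_f$, the first vertex below $\nu_k$ consequently has $\tau$-value at most $K_k$. By (4.4), it lies in $[\nu_{k+1},\nu_k)$. The path thus visits $m=r+1$ disjoint intervals below $\mu$, and so has more than $r$ edges.

Hence $f$ does not erase $\Delta_\lambda$. By Lemma 4.1, no proper subfamily of $y_0,\dots,y_{r-1}$ has a join spanning $(A_a,A_b)$. These ideals and elements come from $Q$, so $Q$ fails $(H_{r-1})$. ∎

### 4.3. Proof of Theorem B

By Lemmas 4.1 and 4.2, no member of $\mathbb J_\alpha$ embeds in both $P_r$ and $P_s$ when $r\ne s$. Every basis of $\mathbb J_\alpha$ is therefore infinite.

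For an infinite set $X$ of positive integers, let $P_X$ be the ordinal sum $\sum_{r\in X}P_r$. Then $P_X\in\mathbb J_{\alpha\omega}$.

For a subsemilattice $Q\subseteq P_X$, let $Q_r$ be $Q\cap P_r$ together with the zero of $P_r$. It embeds in both $Q$ and $P_r$. A proper ideal of $Q$ is determined by its trace on the last summand it meets. So a chain of proper ideals of $Q$ is an ordinal sum of chains in the lattices $J(Q_r)$.

Suppose $Q\in\mathbb J_{\alpha\omega}$. Each summand chain has type at most $\alpha+1$, and an $\omega$-sum of ordinals below $\alpha$ is at most $\alpha$. Hence infinitely many summand chains have type at least $\alpha$. For these $r$ we have $Q_r\in\mathbb J_\alpha$.

Suppose $Q$ also embeds in $P_Y$. The copy of each such $Q_r$ is bounded above in $Q$, so its image meets only finitely many summands of $P_Y$. Apply the same decomposition to this image. As $\alpha$ is additively indecomposable, some member of $\mathbb J_\alpha$ embeds in both $Q_r$ and some $P_s$ with $s\in Y$. Thus $r=s\in Y$, and $X\cap Y$ is infinite.

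Now let $X$ range over a family of $2^{\aleph_0}$ infinite sets with pairwise finite intersections. The corresponding semilattices $P_X$ require pairwise different basis members. ∎

## 5. Finite bases below $\omega^{\omega\cdot2}$

We index a chain of ideals by trees and regularize their deep parts. We then find a subsemilattice whose order is determined by a finite table.

### 5.1. Regularizing a tree of ideals

Our trees are rooted and have no infinite branch. The children of each non-leaf are ordered in type $\omega$. Write $v\sqsubseteq w$ if $w$ lies in the *cone* of $v$, which consists of $v$ and its descendants. We use the Kleene–Brouwer linear order $<$: the cones of the children of $v$ come in their given order, followed by $v$.

A *scheme* is a strictly increasing family of ideals $(U_v)$ indexed by such a tree, in which the ideal at every non-leaf is the union of the ideals at its children. It has *height* $h$ if all leaves have depth $h$. An element $z$ *bridges* a pair $d<c$ if $U_c\le U_d\vee z$.

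For $d<c$, define four nodes $\theta_1\le\theta_2\le\theta_3\le\theta_4$ as follows.

- $\theta_1(d,c)=c$.
- $\theta_3(d,c)$ is the deepest node whose cone contains both $d$ and $c$.
- $\theta_2(d,c)=c$ if $c\sqsubseteq d$. Otherwise it is the child of $\theta_3(d,c)$ whose cone contains $c$.
- $\theta_4(d,c)$ is the root.

**Lemma 5.1.** *Let $Y\subseteq P$ and $\mathcal W\subseteq J(P)$ be finite, and let $h\ge1$. From the ideals of any scheme of sufficiently large finite height, one can select a scheme of height $h$ with the following properties for each $y\in Y$.*

**(a)** *For each $W\in\mathcal W$, either $y\vee z$ bridges all pairs for some $z\in W$, or $y\vee z$ bridges no pair for any $z\in W$.*

**(b)** *Either $y$ bridges all pairs, or there is $i\in\{1,2,3,4\}$ for which both of the following hold.*

- $(N_i)$ *If $d<c$ and $z\in U_{\theta_i(d,c)}$, then $y\vee z$ does not bridge $(d,c)$.*
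- $(P_i)$ *For all $a<b$, there is $z\in U_b$ such that $y\vee z$ bridges every pair with $\theta_i(d,c)\le a$.*

*Proof.* Let $L_v$ be the least ideal in the cone of $v$ in the given scheme. We keep the labels $L_v,U_v$ when passing to subtrees. For a given $y$, write
$$R(A,B,C)\iff B\le A\vee y\vee z\text{ for some }z\in C.$$
This relation is preserved by increasing $A$ or $C$ and by decreasing $B$.

*Signs.* For each non-leaf $v$ and each $y$, we can thin the children of $v$ to an infinite set, with first member $u_0$, satisfying one of:

- $(+)$ $R(L_{u_0},U_u,L_{u'})$ holds for all children $u<u'$;
- $(-)$ $R(U_u,L_{u'},U_v)$ fails for all children $u<u'$.

Indeed, suppose some child $u_0$ satisfies $R(L_{u_0},U_u,U_v)$ for all children $u$. Since $U_v=\bigcup_{u'}L_{u'}$, a sufficiently sparse sequence starting at $u_0$ gives $(+)$. Otherwise, for each $u$, the relation $R(U_u,L_{u'},U_v)$ fails for all late $u'$, and a sparse sequence gives $(-)$. Both alternatives survive further thinning, so we arrange them for all $v$ and $y$.

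*Homogenization.* Colour each node $v$ by its signs and by the truth values of $R(L_v,U_v,W)$, for all $y\in Y$ and $W\in\mathcal W\cup\{0\}$. Colour each pair $v\sqsubset w$ by the truth values, for all $y$, of
$$\text{(I)}\ \ R(L_w,U_w,U_v),\qquad\qquad\text{(II)}\ \ R(L_v,L_w,U_w).$$
Apply the pigeonhole principle from the leaves to the root. This thins the tree, keeping infinite branching, so that all branches carry the same colour pattern. If the height is large enough, the finite Ramsey theorem gives *good* depths $n_0<\dots<n_{2h+1}$ on which the node colour and the pair colour are constant.

Choose a new root $\rho$ at depth $n_0$. For each chosen node at depth $n_{2j}$, with $j<h$, choose one descendant at depth $n_{2j+2}$ through each of its children. The chosen nodes index a scheme $T^*$ of height $h$. Passing through a late child of $c$ shows:

> $(\dagger)$ If $d<c$ in $T^*$ and $z\in U_c$, there is a good node $w\sqsupset c$ with $U_d\vee z\le L_w$.

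*Verification.* Fix $y$. If $R(L_w,U_w,W)$ holds at good nodes, taking $w=\rho$ gives the first alternative in (a). If it fails, $(\dagger)$ gives the second.

Apply this to $W=0$. Either $y$ bridges all pairs and we are done, or $U_w\not\le L_w\vee y$ at all good nodes. In the latter case $(\dagger)$ gives $(N_1)$.

If (I) fails on good pairs, $(\dagger)$ gives $(N_4)$, and $(P_4)$ is vacuous.

Suppose (II) holds on good pairs. Given $a<b$, choose a good $w\sqsupset b$ with $U_a\le L_w$. Then $R(L_\rho,L_w,U_w)$ implies $R(L_\rho,U_a,U_b)$. This gives $(P_1)$.

It remains to treat the case where (I) holds and (II) fails. For a non-root $u\in T^*$, let $\tilde u$ be its ancestor at the preceding good depth. The cone of $\tilde u$ meets $T^*$ only in the cone of $u$. The colour of $(\tilde u,u)$ therefore shows that, for nodes of $T^*$:

1. $R(L_u,U_u,U_b)$ holds whenever $b>u$;
2. $R(U_d,U_c,U_u)$ fails whenever $c$ is in the cone of $u$ and $d$ precedes that cone.

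The initial segment $\{t:t\le a\}$ is a finite union of cones, with apexes $u\le a$. Joining the finitely many witnesses from (1) gives $(P_3)$. Statement (2), together with $(N_1)$, gives $(N_2)$.

If the common sign is $-$, that sign and $(N_1)$ give $(N_3)$, so $i=3$ works.

Suppose the common sign is $+$. Let $a<b$, let $u$ be one of the apexes above, and let $v$ be its parent in $T^*$. The sign of $v$ provides $z\in U_b$ such that $y\vee z$ bridges all pairs $d<c\le u$ in the cone of $v$. Every pair with $\theta_2(d,c)\le a$ has this form for one of the apexes. Joining the witnesses gives $(P_2)$, so $i=2$ works. ∎

### 5.2. The index forest

Nodes will now be strictly increasing finite sequences of positive integers, with children ordered by their last entry. The tree of sequences of length at most $k$ has type $1$ for $k=0$ and type $\omega^k+1$ for $k\ge1$.

For $k\ge1$, form a second tree by replacing each leaf $s$ with its *bush*, consisting of $s$ and all its extensions by at most $\max s+2$ entries. This tree has type $\omega^{\omega+(k-1)}+1$.

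Fix $\alpha<\omega^{\omega\cdot2}$. By Cantor normal form, some finite ordered sum $\mathcal T$ of these trees has type $\alpha+1$ and begins with a one-node tree $\bot$. Nodes implicitly carry the label of their tree.

Let $\mathcal T[n]$ be the finite set of nodes with all entries at most $n$. Let $t|n$ be the longest prefix of $t$ in $\mathcal T[n]$, so that $t\le t|n$. An *index* is a pair $(t,n)$ with $n\ge1$ and $t\in\mathcal T[n]$. We call $t$ its *position* and $n$ its *time*. A finite set $F$ of indices splits by time into $F_{<n}$ and $F_{\ge n}$.

**Lemma 5.2.** *Let $P\in\mathbb J_\alpha$. There are strictly increasing ideals $(A_t)_{t\in\mathcal T}$ and elements $x_{t,n}\in A_t$, one for each index, with the following properties. Write $x_F=\bigvee_{(t,n)\in F}x_{t,n}$, and write $\operatorname{Br}(d,c,F)$ for $A_c\le A_d\vee x_F$.*

**(C1)** *The element $x_{t,n}$ is monotone in $t$ and $n$, and $x_{t,n}\notin A_d$ for $d<t$.*

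**(C2)** *Let $d$ be the largest position in $F_{\ge n}$, or $\bot$ if that set is empty. Then*
$$x_{c,n}\le x_F\iff\operatorname{Br}(d|n,c,F_{<n}).$$

**(C3)** *Let $d<c$ lie in the bush with root $s$, and put $n=\max s$. If some position in $F_{\ge n}$ exceeds $s$, then $\operatorname{Br}(d,c,F)$ has the same truth value for all pairs in that bush. Otherwise,*
$$\operatorname{Br}(d,c,F)\iff\kappa=0\ \text{ or }\ b>\theta_\kappa(d,c)|m\text{ for some }(b,m)\in F_{\ge n},$$
*where $\kappa\in\{0,1,2,3,4\}$ depends only on $s$ and $F_{<n}$.*

*Proof.* Take a strictly increasing chain of ideals indexed by $\mathcal T$. Replace its least term by $0$ and each limit term by the union of its predecessors. Each tree of $\mathcal T$ now carries a scheme.

Each $A_t$ will be the ideal at a node, called the *source* of $t$, in one of these schemes or in a scheme supplied by Lemma 5.1. Roots are their own sources. Let $Q_n$ be the finite semilattice generated by the $x_{t,m}$ with $m\le n$, so $Q_0=\{0\}$. At each stage we *mark* finitely many elements of $P$. Stage $n\ge1$ has three steps.

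1. Treat the nodes $t=v^\frown n$ in increasing order. Choose a child of the source of $v$, later than all children chosen before, such that every ideal in its cone contains all currently marked elements of $A_v$. If $t$ is not a bush root, this child is its source. If $t$ is a bush root, choose the child so late that Lemma 5.1 applies to its cone with
$$Y=Q_{n-1},\qquad\mathcal W=\{A_u:u\in\mathcal T[n-1]\},\qquad h=n+2.$$
The source of $t$ is the root of the resulting scheme, and the rest of its bush will use that scheme. Mark the witnesses from part (a).

2. For each bush begun so far, each $y$ in its set $Y$, and all its nodes $a<b$ in $\mathcal T[n]$, mark the witness from $(P_i)$ whenever that alternative applies.

3. Apply Lemma 2.1 to $\{A_t:t\in\mathcal T[n]\}$ and $Y=Q_{n-1}$. Choose each $x_{t,n}$ above all marked elements of $A_t$, and then mark the $x_{t,n}$.

The ideals $A_t$ increase strictly. Within each bush, the source map commutes with the $\theta_i$. The marking ensures
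$$x_{t|n,n}\le x_{t,m}\qquad(1\le n\le m,\ t\in\mathcal T[m]).\tag{5.1}$$
Together with Lemma 2.1, this gives (C1). For $d$ as in (C2), it also gives
$$x_{d|n,n}\le x_{F_{\ge n}}\le A_{d|n}.$$
So (C2) follows from Lemma 2.1.

For (C3), put $y=x_{F_{<n}}\in Q_{n-1}$. First suppose the largest position $b$ in $F_{\ge n}$ exceeds $s$. Apply Lemma 5.1(a) with $W=A_{b|(n-1)}$, which contains $x_{F_{\ge n}}$. In the negative alternative, $x_F$ bridges no pair in the bush.

In the positive alternative, the marked witness $z$ belongs to $A_{b|n}$. Indeed, either $b|n=b|(n-1)$, or $b|n$ is a child of $b|(n-1)$ treated after $s$ at stage $n$. Thus $z\le x_{b|n,n}\le x_F$, and $x_F$ bridges every pair in the bush.

Now suppose all positions in $F_{\ge n}$ are at most $s$. If $y$ bridges all pairs of the scheme selected for this bush, put $\kappa=0$. Otherwise let $\kappa$ be the index given by Lemma 5.1(b), and put $e=\theta_\kappa(d,c)$.

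If $b>e|m$ for some $(b,m)\in F_{\ge n}$, then $e|m$ and $b$ both lie in the bush and in $\mathcal T[m]$. The element $x_{b,m}$ dominates their marked witness for $(P_\kappa)$, so $\operatorname{Br}(d,c,F)$ holds.

Otherwise every $(b,m)\in F_{\ge n}$ satisfies $x_{b,m}\le x_{e|m,m}$, and the latter belongs to $A_e$ by (5.1). Thus $x_{F_{\ge n}}\in A_e$, and $(N_\kappa)$ shows that $\operatorname{Br}(d,c,F)$ fails. ∎

### 5.3. Proof of Theorem C

Call a node *short* if it lies outside the bushes or extends a bush root by at most three entries. Let $\ell$ bound the lengths of short nodes, and put $N=4\ell+1$.

The *pattern* of a configuration $(d,c,F)$ is obtained by replacing the integers occurring in it, as entries or times, by their ranks. There are finitely many patterns involving at most $N$ distinct integers. By Ramsey's theorem, on some infinite set of integers the truth of $\operatorname{Br}(d,c,F)$, for such configurations, depends only on the pattern.

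Let $\psi$ be the increasing enumeration of this set. Applied entrywise, $\psi$ maps $\mathcal T$ into itself and preserves order, prefixes, lengths and bushes. Replace $A_t$ and $x_{t,n}$ by $A_{\psi t}$ and $x_{\psi t,\psi n}$. Properties (C1)–(C3) persist. Now $\operatorname{Br}$, on all configurations involving at most $N$ integers, is given by a *table* assigning truth values to patterns. Only finitely many tables are possible for the fixed forest $\mathcal T$.

**Step 1.** *The table determines $\operatorname{Br}(d,c,F)$ when $d,c$ are short and all integers involved are even.*

Let $E$ be the set of entries of $d$ and $c$, and let $K$ bound all integers involved. Call the maximal intervals of $\{1,\dots,K\}\setminus E$ *gaps*.

For each $(b,m)\in F$, truncate $b$ just after its first entry outside $E$, if there is one. Replace that entry by the least member of its gap, and do the same to $m$ if $m\notin E$. This gives a set of indices $F^-$. Using greatest members instead gives $F^+$.

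Every gap begins with an odd integer, so a replaced entry is strictly lowered in $F^-$. By (C1),
$$x_{F^-}\le x_F\le x_{F^+}.$$
The configurations $(d,c,F^-)$ and $(d,c,F^+)$ have the same pattern and involve at most $2|E|+1\le N$ integers. Their common truth value is therefore that of $\operatorname{Br}(d,c,F)$.

**Step 2.** *The table determines $\operatorname{Br}(d,c,F)$ when $d<c$ lie in one bush and all integers involved are even.*

Let $s$ be the bush root and $n=\max s$. In the first case of (C3), replace $(d,c)$ by the short pair $(s^\frown(n+2),s)$ and use Step 1.

In the second case it suffices to determine $\kappa$. Take even integers $n<i<j<k<l$, and put
$$d'=s^\frown(i,j),\qquad c'=s^\frown(i,k,l).$$
These nodes are short, and the four nodes $b_q=\theta_q(d',c')$ are distinct. By (C3),
$$\operatorname{Br}\bigl(d',c',F_{<n}\cup\{(b_q,l)\}\bigr)\iff\kappa<q\qquad(1\le q\le4).$$
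So Step 1 determines $\kappa$.

**Step 3.** *The table determines $\operatorname{Br}(d,c,F)$ whenever all integers involved are multiples of $4$.*

The relation is true if $c\le d$. For $d\le e\le c$, it is equivalent to the conjunction of $\operatorname{Br}(d,e,F)$ and $\operatorname{Br}(e,c,F)$.

By Step 2, we may assume that $d<c$ do not lie in one bush. If $d$ lies in a bush, cut the interval at the root of that bush. If $c$ is a non-root node of a bush with root $s$, cut at $s^\frown(\max s+2)$, which precedes $c$. The endpoints of each resulting piece either lie in one bush or are both short. Steps 1 and 2 apply.

Finally, let $Q\subseteq P$ be generated by those $x_{t,n}$ whose entries and time are multiples of $4$. By (C1), the ideals $A_{4t}\cap Q$, for $t\in\mathcal T$, increase strictly. Here $4t$ denotes entrywise multiplication. Hence $Q\in\mathbb J_\alpha$.

By (C2) and Step 3, the table determines every relation $x_{c,n}\le x_F$ among these generators. It therefore determines $Q$ up to isomorphism. Choosing one such $Q$ for each table that occurs gives a finite basis of $\mathbb J_\alpha$. ∎
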